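\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,cite,bm}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{mylemma}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{myexample}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sC}{\mathsf{C}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}\newcommand{\sF}{\mathsf{F}}\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}\newcommand{\sM}{\mathsf{M}}\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}\newcommand{\sU}{\mathsf{U}}\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
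\allowdisplaybreaks

\begin{document}
\title{The Strong Converse Fails for a Gaussian Interference Channel with One Cognitive Transmitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Second-order results for interference channels describe $O(\sqrt n)$ corrections to a capacity region that does not depend on the error probability. We show that the first-order region itself can depend on it. For every $\epsilon\in(0,1)$, we construct a $K$-user Gaussian interference channel with finite input constellations, in which one transmitter knows the messages of two others, whose $\epsilon$-capacity region is strictly larger than its capacity region. The channel is memoryless and has a single hop, constant gains, no feedback and no state. The conclusion holds for an open set of gain matrices. It follows that the second-order capacity region at a boundary point of the capacity region can be the whole space. The proof shows that every reliable code near a certain rate vector must carry out arithmetic in a product of finite fields, and that the cognitive transmitter must solve quadratic equations there. For a constant fraction of the messages, too many of these equations have no solution.
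\end{abstract}

\section{Introduction}
The largest code for a memoryless point-to-point channel, at blocklength $n$ and error probability $\epsilon$, satisfies
\begin{equation}\label{eq:p2p}
\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n)
\end{equation}
under mild conditions \cite{Strassen,Hayashi,PPV}. Here $C$ is the capacity, $V$ is the dispersion, and $\Phi$ is the standard Gaussian distribution function. The leading term does not involve $\epsilon$. This is the \emph{strong converse} \cite{Wolfowitz}, and it is the reason that the $\sqrt n$ term is the right object to study.

Le, Tan and Motani \cite{LTM} proved an analogue of \eqref{eq:p2p} for the two-user Gaussian interference channel (IC) in the strictly very strong interference regime, whose capacity region was found by Carleial \cite{Carleial}. They obtained the strong converse for that regime as a consequence. They asked what happens in other regimes, with more sender--receiver pairs, and for mixed channels, which are non-ergodic by definition.

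A general theory of this kind needs the strong converse first. It is natural to expect one for every memoryless interference network. The noise averages out over a long block, and any non-ergodic behaviour introduced by the code should be removable by discarding a few bits of each message. This paper shows that the expectation is wrong. Interference can force all good codes to be non-ergodic.

\subsection{Prior Work}
The strong converse for the discrete memoryless multiple-access channel (MAC) is due to Dueck \cite{Dueck} and Ahlswede \cite{Ahlswede}, who introduced wringing to remove the dependence that appears between the inputs when one conditions on correct decoding. Fong and Tan \cite{FongTan} treated the Gaussian MAC and the Gaussian IC with strong interference. Han and Yagi \cite{HanYagi} recently gave an information-spectrum proof for the $K$-user Gaussian MAC. Kosut \cite{Kosut} showed that the second-order term of the MAC is $O(\sqrt n)$, and Tan \cite{Tan1,Tan2} has since obtained second-order results for the Gaussian MAC at the corner points and on the sum-rate face.

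For general networks, Kosut and Kliewer \cite{KK} related strong converses to the effect of adding a link of negligible capacity. They proved strong converses for several models and left the general question open. Under the \emph{maximal} error criterion, a single bit of cooperation can enlarge a capacity region \cite{LE}. Under the average error criterion, which we use, negligible cooperation does not increase the sum capacity of a MAC \cite{NLE}. The familiar failures of the strong converse, such as mixed channels \cite{Han}, put the non-ergodicity into the model.

Interference channels in which a transmitter knows messages of other users are called cognitive \cite{DMT}. The pattern used here, in which one transmitter knows the messages of two others, is that of the IC with a cognitive relay \cite{RTDG}. We know of no earlier failure of the strong converse for a memoryless Gaussian IC with constant gains and per-codeword input constraints, cognitive or not.

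\subsection{Our Main Contribution}
For each $\epsilon>0$, we exhibit a Gaussian IC and a rate vector that is achievable with error probability $\epsilon$ and lies outside the capacity region. The channel is linear, the noises are independent Gaussians, and the inputs are restricted to finite constellations. One transmitter knows two messages besides its own. Every other transmitter knows only its own message.

The direct part is algebraic. Users $1$ and $2$ send elements $a_1,a_2$ of a field with $2^{\Theta(n)}$ elements. In the simplest case, the interference aligns at all receivers if the cognitive transmitter sends a root of $x^2+x=a_1a_2$. A root exists for about half of the message pairs.

The main work is the converse, which must rule out all other codes. Its core is a rigidity statement (Lemma~\ref{lem:rigid}): a code that comes within $o(n)$ bits of the target rates contains an \emph{exact} product of finite fields. Exactness is essential, because the obstruction to solving the equation is a single bit in each field, and an $o(n)$ error term would hide it.

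\subsection{Paper Organization}
Section~\ref{sec:model} defines the channel model and the capacity regions. Section~\ref{sec:main} states the theorem and comments on it. Section~\ref{sec:reflect} lists what remains open. The construction and the proofs are in the appendix.

\section{System model and problem formulation}\label{sec:model}
The users are numbered $0,1,\dots,K-1$. At time $i$, receiver $u$ observes
\begin{equation}\label{eq:channel}
Y_{ui}=\sum_{v=0}^{K-1}h_{vu}X_{vi}+Z_{ui},\qquad X_{vi}\in\mathcal X_v .
\end{equation}
Each constellation $\mathcal X_v\subset\mathbb R$ is finite. The gains $h_{vu}$ are constants known to all terminals, and the $Z_{ui}$ are independent standard Gaussians. Logarithms are to base $2$.

The messages $W_u$ are independent, and $W_u$ is uniform on $\{1,\dots,M_{un}\}$. In a code of length $n$, the codeword $X_0^n$ is a function of $(W_0,W_1,W_2)$. For $u\ne0$, the codeword $X_u^n$ is a function of $W_u$. Receiver $u$ forms an estimate $\hat W_u$ from $Y_u^n$. The average error probability is $\epsilon_n=\Pr(\hat W_u\neq W_u\text{ for some }u)$.

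\begin{mydef}
For $\epsilon\in[0,1)$, the \emph{$\epsilon$-capacity region} $\mathcal C_\epsilon$ consists of the vectors $\mathbf R\in\mathbb R_+^K$ for which some sequence of codes satisfies $\limsup_n\epsilon_n\le\epsilon$ and $\liminf_n\frac1n\log M_{un}\ge R_u$ for all $u$. The \emph{capacity region} is $\mathcal C_0$. The \emph{strong converse} holds if $\mathcal C_\epsilon=\mathcal C_0$ for all $\epsilon\in(0,1)$.
\end{mydef}
A diagonal argument shows that these regions are closed. The next definition is the $K$-user form of the one in \cite{LTM}.

\begin{mydef}
The \emph{second-order capacity region} $\mathcal L(\bm\kappa,\epsilon)$ at $\bm\kappa\in\mathbb R_+^K$ is the closure of the set of $\mathbf L\in\mathbb R^K$ for which some sequence of codes satisfies $\limsup_n\epsilon_n\le\epsilon$ and $\liminf_n(\log M_{un}-n\kappa_u)/\sqrt n\ge L_u$ for all $u$.
\end{mydef}

\section{Main result}\label{sec:main}
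\begin{mythm}\label{thm:main}
For every $\epsilon\in(0,1)$, there exist a number of users $K$, finite constellations $\mathcal X_0,\dots,\mathcal X_{K-1}$, a nonempty open set $\mathcal H$ of gain matrices with positive entries, a rate vector $\bm\kappa$ and a number $\tau>0$ such that the following hold for every channel \eqref{eq:channel} with gains in $\mathcal H$:
\begin{enumerate}[i)]
\item $\bm\kappa\notin\mathcal C_0$;
\item $\bm\kappa+\tau\mathbf 1\in\mathcal C_\epsilon$;
\item $\mathcal L(\lambda\bm\kappa,\epsilon)=\mathbb R^K$ for all $\lambda\in[0,1]$. These points include a boundary point of $\mathcal C_0$ and points outside $\mathcal C_0$.
\end{enumerate}
In particular, the strong converse fails.
\end{mythm}
\begin{proof}
Parts i) and ii) are proved in the appendix. The codes of part ii) exceed the rates $\lambda\bm\kappa$ by at least $\tau n-o(n)$ bits, which gives $\mathcal L(\lambda\bm\kappa,\epsilon)=\mathbb R^K$. By part i), the largest $\lambda$ with $\lambda\bm\kappa\in\mathcal C_0$ is less than $1$. This proves part iii).
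\end{proof}

\begin{myexample}\label{ex:half}
For $\epsilon\ge1/2$, the construction has $K=102$ users. Let $\Tr:\F_{2^s}\to\F_2$ be the trace. The equation $x^2+x=c$ has a solution in $\F_{2^s}$ if and only if $\Tr(c)=0$. In our code, $s=\Theta(n)$, and the messages of users $1$ and $2$ determine $a_1,a_2\in\F_{2^s}$. If $\Tr(a_1a_2)=0$, then all receivers decode with high probability. This happens with probability tending to $1/2$.
\end{myexample}

\subsection{Remarks Concerning Theorem~\ref{thm:main}}
\begin{enumerate}
\item For the channel in \cite{LTM}, the second-order region is the whole space inside the capacity region, a proper subset on its outer boundary, and empty outside. Part iii) shows that the last two properties both fail for \eqref{eq:channel}. No finite dispersion describes the fixed-error behaviour at the boundary point in part iii).

\item The code in Example~\ref{ex:half} behaves like a code for a mixed channel with two equally likely states. The state is the bit $\Tr(a_1a_2)$, which is produced by the messages. The cognitive transmitter knows this bit and cannot change it. Users $1$ and $2$ could change it but do not know it.

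\item Expurgation does not help. If $a_1$ and $a_2$ are restricted to any sets of size at least $2^{3s/4}$, the trace is still nearly unbiased (Lemma~\ref{lem:trace}). Conditioning on correct decoding creates about one bit of dependence between the messages, and no restriction of the two codebooks that costs $o(n)$ bits removes it.

\item One receiver in the construction sees the square of its own input. This forces the ring behind the code to have almost no nilpotent elements. Without that condition, a code could use the ring $\F_2[t]/(t^s)$, where $x^2+x=c$ is solvable whenever $c$ has zero constant term.

\item The proof uses several known ideas. Quadratic equations over finite fields appear as a source of slight dependence in work on conditional information inequalities \cite{KR,Boege}. Reducing multiplication in a large field to coordinatewise products by means of algebraic curves is due to Chudnovsky and Chudnovsky \cite{Chud}. The pads below are a randomized encoding of a branching program in the style of \cite{IK}, and the use of separate signal levels follows \cite{ADT}. The converse uses the theorem of Gowers, Green, Manners and Tao \cite{GGMT} on Marton's conjecture. Further credits accompany the lemmas.
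\end{enumerate}

\section{Reflections}\label{sec:reflect}
Theorem~\ref{thm:main} rules out a general strong converse, and hence a general dispersion theory, for Gaussian interference channels with cognition and constellation constraints. It does not settle the strong converse for the ordinary two-user Gaussian IC with average power constraints. Our argument needs both additional features. The cognitive transmitter supplies a root that depends on two independent messages, and the constellations supply a coordinatewise multiplication. We do not know whether either feature can be removed.

We have not tried to minimize the number of users, and we obtain the gap between $\mathcal C_\epsilon$ and $\mathcal C_0$ by contradiction, without an explicit value. A two-user example with a cognitive relay would be of interest. Finally, our channel depends on $\epsilon$. We do not know whether a single channel can have $\mathcal C_\epsilon\ne\mathcal C_0$ for all $\epsilon>0$.

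\section{Appendix}

\subsection{The Channel}\label{sec:channel}
Fix $\epsilon$ and an integer $T\ge1$ with $2^{-T}\le\epsilon$. Over $\F_2$, define
\begin{equation}\label{eq:P}
P(a_0,a_1,a_2)=\prod_{t=1}^T\big(a_0^2+a_0+a_1^ta_2\big).
\end{equation}
Put $m=\deg P+1\ge3$, $J=m+3$, $\ell=3^Tm$ and $d_j=3j+1$. Choose an even integer $r$ with $(2^{r/2}-1)/3>3J+4$. Let $q=2^r$, $\F=\F_q$ and $\rho=r/(3J+4)$.

We first define a deterministic IC over $\F$, and then embed it in a Gaussian IC. The deterministic channel will be \emph{additive}: each output component is a sum of terms, each of which depends on the input of one transmitter.

\textbf{Data users.} These are listed below with their target rates $R_u^*$. The symbols $A_i,S,S',V_j,V_j'$ lie in $\F$. Each $\Theta_i\in\F^\ell$ consists of $\ell$ symbols called \emph{pads}. User $0$ is the cognitive user. We write $\bA=(A_0,A_1,A_2)$.
\begin{center}
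\begin{tabular}{llll}
user & input & output & target rate\\\hline
$0$ & $(A_0,\Theta_0)$ & $\Theta_0$ & $\ell r$\\
$i=1,2$ & $(A_i,\Theta_i)$ & $(A_i,\Theta_i)$ & $\rho+\ell r$\\
$S$ & $S$ & $S^2+V_J$ & $\rho$\\
$S'$ & $S'$ & $S'+V_J$ & $\rho$\\
$V_j$, $1\le j\le J$ & $V_j$ & $V_j$ & $d_j\rho$\\
$V_j'$, $1\le j\le J$ & $V_j'$ & $V_j'$ & $d_j\rho$
\end{tabular}
\end{center}

\textbf{Test users.} There is one further user for each expression $f$ in the next table. It has its own input $D\in\F$, which affects only its own receiver. If $f$ has level $\lambda$, the target rate is $r-\lambda\rho$, which is at least $3\rho$.
\begin{center}
\begin{tabular}{llll}
type & $f$ & level & range\\\hline
T1 & $S+S'$, \ $A_1+S$, \ $A_2+S$ & $1$ &\\
T2 & $V_j+V_j'$ & $d_j$ & $1\le j\le J$\\
T2 & $V_j+V_{j+1}$ & $d_{j+1}$ & $1\le j<J$\\
T3 & $A_0$ & $0$ &\\
T4 & $A_iS+S'+V_1$ & $5$ & $i=0,1,2$\\
T5 & $A_iV_j+V_{j+1}$ & $d_{j+1}$ & $i=0,1,2$, \ $1\le j<J$\\
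T6 & $P(\bA)S+V_m$ & $d_m$ &
\end{tabular}
\end{center}
For types T1 and T2, the output is $D+f$. For type T3, it is $(A_1,A_2,D+A_0)$.

For types T4--T6, we have $f=Q(\bA)U+U'$, where $U$ is $S$ or $V_j$ and $U'$ is a sum of other inputs. The polynomial $Q$ is a sum of at most $3^T$ monomials of degrees between $1$ and $m-1$. For each monomial $A_{i_1}\cdots A_{i_s}$, choose pads $\theta_1,\dots,\theta_s$, with $\theta_l$ belonging to user $i_l$. No pad is used twice in the same test. Form
\[
O_1=U+\theta_1,\qquad O_l=A_{i_{l-1}}\theta_{l-1}+\theta_l\quad(2\le l\le s),
\]
and call $A_{i_s}\theta_s$ the terminal term of the monomial. The receiver observes $\bA$, the list $O$ of all the symbols $O_l$ from all monomials, and the sum of $D$, $U'$ and all terminal terms. This output is additive. By induction on $s$,
\[
A_{i_s}\theta_s=A_{i_1}\cdots A_{i_s}U+\sum_{l=1}^sA_{i_l}\cdots A_{i_s}O_l .
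\]
Hence, symbol by symbol, the output is in one-to-one correspondence with
\begin{equation}\label{eq:equiv}
(\bA,\;O,\;D+f).
\end{equation}

Let $\mathcal U$ be the set of data and test users, and let $K_0=|\mathcal U|$. For $T=1$, we have $K_0=51$. Write $Y_u^\star$ for the block of $n$ outputs of user $u$. The next two lemmas are proved in Subsections~\ref{sec:proofgap} and~\ref{sec:proofcode}.

\beg{mylemma}\label{lem:gap}
There exists $\eta\in(0,\rho]$ such that, for all large $n$ and all message sets and encoders for the additive channel, some $u\in\mathcal U$ has $I(W_u;Y_u^\star)\le n(R_u^*-\eta)$.
\end{mylemma}

\begin{mylemma}\label{lem:code}
Let $\tau>0$, and let $\nu>0$ be small enough in terms of $\tau$. For all large $n$, the additive channel has a code with $\log M_{un}\ge n(R_u^*-\tau)$ for all $u\in\mathcal U$ and with the following property. For a set of message tuples of probability at least $1-2^{-T}-o(1)$, every receiver decodes correctly even if its output is changed arbitrarily in at most $2\nu n$ time slots.
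\end{mylemma}

\textbf{The Gaussian channel.} Write all outputs of one use of the additive channel in binary, using a basis of $\F$ over $\F_2$. Number the resulting bits $p=1,\dots,N$. Each bit belongs to one receiver. By additivity, bit $p$ equals $\sum_{v\in\mathcal U}\phi_{vp}(x_v)\bmod2$, where $x_v$ is the input of user $v$ and $\phi_{vp}$ takes values in $\{0,1\}$.

Fix $\eta$ from Lemma~\ref{lem:gap}. Choose an integer $\mu$ with
\begin{equation}\label{eq:mu}
N\log(1+K_0/\mu)\le\eta/4\quad\text{and}\quad N\log\mu\ge\eta,
\end{equation}
and put $b=2\mu+K_0$. The constellation of $v\in\mathcal U$ is the set of integers $\sum_pb^p\phi_{vp}(x)$, as $x$ ranges over the inputs of $v$. For each $u\in\mathcal U$, add a \emph{masking user} $\bar u$ with target rate $R_{\bar u}^*=N\log\mu$ and constellation
\[
\mathcal X_{\bar u}=\Big\{\sum_{p=1}^Nb^pc_{up}z_p\;:\;z_p\in\{0,\dots,\mu-1\}\Big\},
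\]
where $c_{up}=2$ if bit $p$ belongs to $u$, and $c_{up}=1$ otherwise. Thus $K=2K_0$. Define the integers
\[
\tilde Y_u=X_{\bar u}+\sum_{v\in\mathcal U}X_v,\qquad \tilde Y_{\bar u}=X_{\bar u}.
\]
These sums have no carries in base $b$. Therefore:
\begin{itemize}
\item the parities of the digits of $\tilde Y_u$ that belong to $u$ form the output of $u$ in the additive channel;
\item given that output, $\tilde Y_u$ takes at most $(\mu+K_0)^N$ values.
\end{itemize}

Put $\tau=\eta/10$ and $\bm\kappa=\mathbf R^*-2\tau\mathbf 1$. Let $h_2$ be the binary entropy function. Choose $\nu\in(0,1/8]$ small enough for Lemma~\ref{lem:code} and such that
\begin{equation}\label{eq:nu}
h_2(4\nu)+4\nu N\log\mu\le\tau .
\end{equation}
Choose $G>2$ with $\Pr(|Z|\ge G/2-1)\le\nu$ for a standard Gaussian $Z$. Let $\varphi$ be the density of $Z$, and let
\[
\xi(\delta)=1-\int\min_{|t|\le\delta}\varphi(z-t)\,\mathrm dz .
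\]
Since $\xi(\delta)\to0$ as $\delta\to0$, we can choose $\delta\in(0,1]$ with
\begin{equation}\label{eq:delta}
\xi(\delta)\sum_v\log|\mathcal X_v|\le\eta/8 .
\end{equation}
Let $\mathcal H$ be the set of gain matrices with positive entries for which each of the $K$ outputs has the form
\begin{equation}\label{eq:pert}
Y_u=G\tilde Y_u+\Delta_u+Z_u,\qquad|\Delta_u|<\delta\ \text{ for all input tuples}.
\end{equation}
The constellations are finite, so $\mathcal H$ is open and nonempty.

\subsection{Proof of Theorem~\ref{thm:main}: Converse Part}
Suppose that $\bm\kappa\in\mathcal C_0$. By Fano's inequality, some sequence of codes has $I(W_u;Y_u^n)\ge n(R_u^*-\eta/5)-o(n)$ for all $K$ users.

For every input tuple, the density of $\Delta_u+Z_u$ is at least $\min_{|t|\le\delta}\varphi(z-t)$. We can therefore generate $\Delta_u+Z_u$ by tossing an independent coin at each time. With probability $1-\xi(\delta)$, we draw it from a fixed density. Otherwise, we draw it from a density that depends on the current inputs. So $Y_u^n$ is a degraded version of the observation consisting of $\tilde Y_u^n$, the coins, and all inputs at the exceptional times. By \eqref{eq:delta},
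\begin{equation}\label{eq:noiseless}
I(W_u;\tilde Y_u^n)\ge n(R_u^*-\eta/5-\eta/8)-o(n)
\end{equation}
for all $K$ users.

Choose a preimage in the additive channel for each constellation point. This turns the encoders of the users in $\mathcal U$ into encoders for the additive channel, and $Y_u^\star$ is a function of $\tilde Y_u^n$. Given all messages of the users in $\mathcal U$, the sequence $\tilde Y_u^n$ has entropy $H(X_{\bar u}^n)$. Thus
\begin{align*}
I(W_u;\tilde Y_u^n\mid Y_u^\star)&\le nN\log(\mu+K_0)-H(X_{\bar u}^n)\\
&\le n(\eta/4+\eta/5+\eta/8)+o(n),
\end{align*}
where the second line uses \eqref{eq:mu} and \eqref{eq:noiseless} for user $\bar u$. Subtracting this from \eqref{eq:noiseless} gives
\[
I(W_u;Y_u^\star)\ge n(R_u^*-0.9\eta)-o(n)\qquad\text{for all }u\in\mathcal U .
\]
This contradicts Lemma~\ref{lem:gap} and proves part i).

\subsection{Proof of Theorem~\ref{thm:main}: Direct Part}
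The users in $\mathcal U$ use the code of Lemma~\ref{lem:code}. Each masking user uses a code over its constellation with minimum distance greater than $4\nu n$. By the Gilbert--Varshamov bound and \eqref{eq:nu}, its rate can be at least $N\log\mu-\tau$.

Each receiver rounds $Y_{ui}/G$ to the nearest integer. By \eqref{eq:pert}, the result is $\tilde Y_{ui}$ unless $|Z_{ui}|\ge G/2-1$. With probability tending to one, every receiver makes at most $2\nu n$ rounding errors. The masking users then decode correctly. The other receivers take parities of digits and apply the decoders of Lemma~\ref{lem:code}. The error probability is at most $2^{-T}+o(1)$. Hence $\mathbf R^*-\tau\mathbf 1=\bm\kappa+\tau\mathbf 1$ lies in $\mathcal C_\epsilon$. This proves part ii).

\subsection{Supporting lemmas}
Let $\cR=\F^n$, with coordinatewise multiplication. Subspaces, dimensions and linear maps are over $\F_2$ unless we say otherwise. For subspaces $\sU$ and $\sV$, the product $\sU\sV$ is the span of the products of their elements. Squaring is a linear bijection of $\cR$, and $\sU^{[2]}$ denotes the image of $\sU$ under it.

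All objects depend on $n$. We write $\sU\lesssim\sV$ if $\dim((\sU+\sV)/\sV)=o(n)$, and $\sU\approx\sV$ if this holds in both directions. The relation $\lesssim$ is transitive and is preserved by sums and intersections. A subspace of $\sU$ is \emph{large} if its codimension in $\sU$ is $o(n)$. For $x\in\cR$, let
\[
\rk(x;\sU,\sV)=\dim\big((x\sU+\sV)/\sV\big).
\]
This is the codimension of $\{y\in\sU:xy\in\sV\}$ in $\sU$. It is subadditive in $x$, and
\begin{equation}\label{eq:compose}
\rk(xx';\sU,\sW)\le\rk(x';\sU,\sV)+\rk(x;\sV,\sW).
\end{equation}
A random vector $X$ \emph{fills} $\sU$ if $H(X\bmod\sU)=o(n)$ and $H(X)=\dim\sU+o(n)$. In that case, $H(X\mid X\bmod\sU)=\dim\sU-o(n)$.

We use the following result \cite[Thm.~1.8]{GGMT}. For random vectors $X,Y$ in a finite vector space over $\F_2$, let $d[X;Y]=H(X'+Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies of $X,Y$. Then there is a subspace $\sU$ such that a uniform element $U$ of $\sU$ satisfies
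\begin{equation}\label{eq:pfr}
d[X;U]+d[Y;U]\le11\,d[X;Y].
\end{equation}

\begin{mylemma}\label{lem:fill}
\begin{enumerate}[(a)]
\item If $d[X;Y]=o(n)$, then $X$ and $Y$ fill a common subspace.
\item If $X$ fills $\sU$ and $\Lambda$ is linear, then $\Lambda X$ fills $\Lambda\sU$, uniformly in $\Lambda$.
\item If $X$ fills $\sU$ and $Y$ is independent of $X$, then $H(Y\bmod\sU)\le H(X+Y)-\dim\sU+o(n)$, uniformly in $Y$.
\end{enumerate}
\end{mylemma}
\begin{proof}
(a) Take $\sU$ from \eqref{eq:pfr}, with $U$ independent of $X$. We have $H(X+U)=\dim\sU+H(X\bmod\sU)$, and this is at least $\max\{H(X),\dim\sU\}$. Hence $|H(X)-\dim\sU|$ and $H(X\bmod\sU)$ are both at most $2d[X;U]$. The same holds for $Y$.

(b) We have $H(\Lambda X\bmod\Lambda\sU)\le H(X\bmod\sU)$, which also gives $H(\Lambda X)\le\dim\Lambda\sU+o(n)$. Conversely, $H(\Lambda X)\ge H(X\mid X\bmod\sU)-\dim(\sU\cap\ker\Lambda)=\dim\Lambda\sU-o(n)$.

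(c) By independence, $H((X+Y)\bmod\sU)\ge H(Y\bmod\sU)$. Conditioning on $Y$ gives $H(X+Y\mid(X+Y)\bmod\sU)\ge H(X\mid X\bmod\sU)$. Add the two inequalities.
\end{proof}

Fix a subspace $\sC$. We write $\sU\rightsquigarrow\sV$ if there are a large subspace $\sN$ of $\sC$ and a subspace $\sU'\approx\sU$ such that $\sN\sU'\lesssim\sV$. The next lemma is a form of the linear bound on slice rank in terms of analytic rank \cite{AKZ,Lampert}. We include a proof, whose second half adapts an argument of Flanders \cite{Flanders}.

\begin{mylemma}\label{lem:slice}
If $X$ fills $\sC$ and $\E\,\rk(X;\sU,\sV)=o(n)$, then $\sU\rightsquigarrow\sV$.
\end{mylemma}
\begin{proof}
Write $\varrho(x)=\rk(x;\sU,\sV)$. Let $X'$ be a conditionally independent copy of $X$ given $X\bmod\sC$. Then $X+X'$ lies in $\sC$, its entropy is $\dim\sC-o(n)$, and $\E\varrho(X+X')=o(n)$. Let
\[
\Omega=\{(a,y)\in\sC\times\sU:ay\in\sV\},\qquad\gamma=\dim\sC+\dim\sU-\log|\Omega| .
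\]
Take $a=X+X'$, and take $y$ uniform subject to $(a,y)\in\Omega$. This pair has entropy $\dim\sC+\dim\sU-o(n)$, so $\gamma=o(n)$.

Now take $(a,y)$ uniform on $\Omega$, and let $\sC_y=\{a\in\sC:ay\in\sV\}$. The chain rule, applied in the two orders, gives $\E\varrho(a)\le\gamma$ and $\E\dim(\sC/\sC_y)\le\gamma$. Given $y$, the element $a$ is uniform on $\sC_y$. So for some $y$, the subspace $\sN=\sC_y$ has codimension at most $2\gamma$, and the average of $\varrho$ over $\sN$ is at most $2\gamma$. Averaging $\varrho(a)\le\varrho(a')+\varrho(a+a')$ over $a'\in\sN$ gives $\varrho(a)\le4\gamma$ for every $a\in\sN$.

Consider any linear space of maps with maximal rank $w$, attained by $\Lambda_0$. Choose bases in which $\Lambda_0=\operatorname{diag}(I_w,0)$. Let $\Lambda$ be another map in the space, and let $t$ be the rank of the induced map $\ker\Lambda_0\to\operatorname{coker}\Lambda_0$. Take an invertible $t\times t$ submatrix of the lower right block of $\Lambda$. Its $w\times w$ Schur complements in $\Lambda$ and in $\Lambda+\Lambda_0$ differ by $I_w$, so their ranks add up to at least $w$. Therefore
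\[
2w\ge\operatorname{rank}\Lambda+\operatorname{rank}(\Lambda+\Lambda_0)\ge2t+w,
\]
and $t\le w/2$. Thus, restricting to $\ker\Lambda_0$ and dividing by the image of $\Lambda_0$ at least halves the maximal rank. Repeating this, we find a subspace of codimension at most $2w$ that every map in the space sends into a fixed subspace of dimension at most $2w$. Apply this to the maps $\sU\to\cR/\sV$ given by the elements of $\sN$, for which $w\le4\gamma$.
\end{proof}

The following lemma turns approximate inclusions into exact ones. Its proof is a variant of the $e$-transform used for linear versions of Kneser's theorem; see \cite{MZ}.

\begin{mylemma}\label{lem:interp}
Let $\sA,\sV,\sT$ and $\sE_0\subseteq\sE_1$ be subspaces of a finite commutative $\F_2$-algebra, with $\sA\sV\subseteq\sE_1$ and $\sA\sE_0\subseteq\sT$. Then there are subspaces $\sN\subseteq\sA$ and $\sE_0\subseteq\sE\subseteq\sE_1$ such that
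\[
\sN\sV\subseteq\sE,\qquad\sN\sE\subseteq\sT,\qquad\dim(\sA/\sN)\le\dim(\sE_1/\sE_0).
\]
\end{mylemma}
\begin{proof}
Consider the pairs $(\sN,\sE)$ with $\sN\subseteq\sA$, $\sE_0\subseteq\sE\subseteq\sE_1$, $\sN\sE\subseteq\sT$ and $\dim(\sA/\sN)=\dim(\sE/\sE_0)$. The pair $(\sA,\sE_0)$ is one of them. Choose a pair with $\dim\sE$ maximal. Suppose that $\sN v\not\subseteq\sE$ for some $v\in\sV$. Let $\sE'=\sE+\sN v$ and $\sN'=\{a\in\sN:av\in\sE\}$. Then $\dim(\sN/\sN')=\dim(\sE'/\sE)>0$. By commutativity,
\[
\sN'\sE'=\sN'\sE+\sN(\sN'v)\subseteq\sN\sE\subseteq\sT .
\]
This contradicts maximality.
\end{proof}

\begin{mylemma}\label{lem:nil}
In a finite commutative $\F_2$-algebra, let $\sK=\{x:x^2=0\}$. The nilradical has dimension at most $4\dim\sK$.
\end{mylemma}
\begin{proof}
The set $\sK$ is an ideal. Apply Lemma~\ref{lem:interp} with $\sA$ the nilradical, $\sV=\sE_1=\sK$ and $\sE_0=\sT=0$. We obtain $\sN\subseteq\sA$ of codimension at most $\dim\sK$ with $\sN\sN\sK=0$. Let $x\in\sN$, and let $e$ be least with $x^e=0$. Then $x^{\lceil e/2\rceil}\in\sK$, so $x^{\lceil e/2\rceil+2}=0$. Hence $e\le5$. Thus $\sN$ lies in the kernel of the linear map $x\mapsto x^8$, which has dimension at most $3\dim\sK$.
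\end{proof}

The character sum estimate in the next lemma is Lindsey's lemma; see \cite{CG}.

\begin{mylemma}\label{lem:trace}
Let $U,V$ be independent elements of $\F_{2^s}$, and let $\alpha=\Pr(\Tr(U^tV)=1\text{ for }t=1,\dots,T)$.
\begin{enumerate}[(a)]
\item Let $\omega$ be the probability that $U$ or $V$ takes a value whose mass exceeds $2^{-3s/4}$. Then $|\alpha-2^{-T}|\le\omega+\sqrt T\,2^{-s/4}$.
\item There are $c_0,\delta_0>0$, depending only on $T$, such that $\alpha\ge c_0$ whenever $s\ge1$ and $H(U),H(V)\ge(1-\delta_0)s$.
\end{enumerate}
\end{mylemma}
\begin{proof}
(a) Expand $\alpha=\E\prod_t\frac12\big(1-(-1)^{\Tr(U^tV)}\big)$. It suffices to bound $|\E(-1)^{\Tr(g(U)V)}|$ for a nonconstant polynomial $g$ of degree at most $T$. The values of large mass contribute at most $\omega$. After they are removed, $g(U)$ has masses at most $T2^{-3s/4}$, and $V$ has masses at most $2^{-3s/4}$. These two mass functions have Euclidean norms at most $\sqrt T\,2^{-3s/8}$ and $2^{-3s/8}$. The matrix $((-1)^{\Tr(uv)})$ has operator norm $2^{s/2}$. So the remaining contribution is at most $\sqrt T\,2^{-s/4}$.

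(b) There are fewer than $2^{3s/4}$ values of large mass. If $U$ takes such a value with probability $\omega'$, then $H(U)\le1+s-\omega's/4$. Hence $\omega\le8(\delta_0+1/s)$. By (a), there is $s_0$ such that $\alpha\ge2^{-T-1}$ for $s\ge s_0$ and $\delta_0\le2^{-T-5}$. For $s<s_0$, a uniform pair satisfies $U=1$ and $\Tr(V)=1$ with probability at least $2^{-s_0}$. By Pinsker's inequality, $(U,V)$ is within $\sqrt{\delta_0s_0}$ of uniform in total variation. Taking $\delta_0$ small enough gives $\alpha\ge2^{-s_0-1}$.
\end{proof}

The last lemma is the rigidity statement. It is proved in Subsection~\ref{sec:proofrigid}.

\begin{mylemma}\label{lem:rigid}
Let $m\ge3$ and $J=m+3$. Let $\sC,\sI_1,\dots,\sI_J$ be subspaces of $\cR$ with $\dim\sC=k+o(n)$. Suppose that
\begin{enumerate}[(a)]
\item $\sI_j\lesssim\sI_{j+1}$ and $\sI_j\rightsquigarrow\sI_{j+1}$ for $1\le j<J$;
\item $\sC\rightsquigarrow\sC+\sI_1$;
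\item $\sC\cap\sI_J\approx0$ and $\sC^{[2]}\cap\sI_J\approx0$.
\end{enumerate}
Then there are a product $\cB$ of finite fields of characteristic two, a linear map $\pi:\cR\to\cB$, a large subspace $\sN$ of $\sC$, and a subspace $\sM\approx\sC+\sI_m$ containing $\sN$, such that
\begin{gather}
\pi(ay)=\pi(a)\pi(y)\qquad\text{for all }a\in\sN,\ y\in\sM,\label{eq:mult}\\
\dim\cB=k+o(n),\qquad\dim\pi(\sN)=k-o(n),\qquad\dim\pi(\sI_{m+1})=o(n).\label{eq:dims}
\end{gather}
\end{mylemma}

\subsection{Proof of Lemma~\ref{lem:gap}}\label{sec:proofgap}
If the lemma is false, there are encoders, along a sequence of blocklengths tending to infinity, such that
\begin{equation}\label{eq:hyp}
I(W_u;Y_u^\star)\ge nR_u^*-o(n)\qquad\text{for all }u\in\mathcal U .
\end{equation}
In this subsection, $A_i$, $S$, $V_j$ and so on denote whole input blocks, which lie in $\cR$. Put $k=\rho n$ and $\Theta=(\Theta_0,\Theta_1,\Theta_2)$. The pair $(\bA,\Theta)$ is independent of the other inputs, and those are mutually independent. Also, $(A_1,\Theta_1)$ and $(A_2,\Theta_2)$ are independent.

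\textbf{Step 1: Entropy bounds.} Applying \eqref{eq:hyp} to the data users gives
\begin{gather}
H(A_1),H(A_2),H(S),H(S')\ge k-o(n),\qquad H(V_j),H(V_j')\ge d_jk-o(n),\label{eq:low1}\\
H(S^2+V_J),\ H(S'+V_J)\ge H(V_J)+k-o(n),\label{eq:low2}\\
H(\bA,\Theta)\ge H(A_1,\Theta_1)+H(A_2,\Theta_2)+H(\Theta_0\mid W_1,W_2)\ge2k+3\ell rn-o(n).\label{eq:low3}
\end{gather}
In \eqref{eq:low3}, we used $H(\Theta_0\mid W_1,W_2)\ge I(W_0;\Theta_0)$.

For a test of type T1 or T2, we have $I(W_u;D+f)\le rn-H(f)$. Therefore
\begin{equation}\label{eq:up1}
H(f)\le\lambda k+o(n),
\end{equation}
where $\lambda$ is the level of $f$. In particular, $H(A_i)\le H(A_i+S)\le k+o(n)$ for $i=1,2$. In the same way, T3 gives $H(A_0\mid A_1,A_2)=o(n)$. So $H(\bA)\le2k+o(n)$, and \eqref{eq:low3} yields
\begin{equation}\label{eq:pads}
H(\Theta\mid\bA)\ge3\ell rn-o(n).
\end{equation}

Consider a test of type T4--T6 that uses $g$ pads. By \eqref{eq:equiv}, we have $I(W_u;Y_u^\star)\le rn-H(f\mid\bA,O)$. Let $\mathbf V$ be the list of $S$, $S'$ and all $V_j$. Given $\bA$ and $\mathbf V$, the list $O$ determines the $g$ pads. By \eqref{eq:pads}, $H(O\mid\bA,\mathbf V)\ge grn-o(n)$. Since $H(O)\le grn$, we get $I(f;O\mid\bA)\le I(\mathbf V;O\mid\bA)=o(n)$. Hence
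\begin{equation}\label{eq:up2}
H(f\mid\bA)\le\lambda k+o(n).
\end{equation}

\textbf{Step 2: The subspaces.} By \eqref{eq:low1} and \eqref{eq:up1}, both $d[S;S']$ and $d[V_j;V_j']$ are $o(n)$. Lemma~\ref{lem:fill}(a) gives a subspace $\sC$ filled by $S$ and $S'$, and subspaces $\sI_j$ filled by $V_j$. Their dimensions are $k+o(n)$ and $d_jk+o(n)$.

Apply Lemma~\ref{lem:fill}(c) to $A_i+S$. Together with \eqref{eq:low1}, it shows that $A_1$ and $A_2$ fill $\sC$. Applied to $V_j+V_{j+1}$, it gives $H(V_j\bmod\sI_{j+1})=o(n)$. So $\sI_j\lesssim\sI_{j+1}$ by Lemma~\ref{lem:fill}(b).

An independent pair that fills two subspaces fills their Cartesian product. By Lemma~\ref{lem:fill}(b), $S^2+V_J$ fills $\sC^{[2]}+\sI_J$ and $S'+V_J$ fills $\sC+\sI_J$. Comparing dimensions with \eqref{eq:low2} gives hypothesis (c) of Lemma~\ref{lem:rigid}. Put $\sC_0=\sC$ and $\sC_j=\sC+\sI_j$. It follows that $\sC\cap\sI_1\approx0$, so $\dim\sC_1=5k+o(n)$. The sum $S'+V_1$ fills $\sC_1$.

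For each value $\mathbf a=(a_0,a_1,a_2)$ of $\bA$, Lemma~\ref{lem:fill}(b) and (c) give
\[
\rk(a_i;\sC,\sC_1)\le H(a_iS\bmod\sC_1)+o(n)\le H(a_iS+S'+V_1)-5k+o(n),
\]
uniformly in $\mathbf a$. Averaging and using \eqref{eq:up2} for T4 gives $\E\,\rk(A_i;\sC,\sC_1)=o(n)$. The same argument applies to T5 and T6. Define
\[
e(x)=\rk(x;\sC,\sC_1)+\sum_{j=1}^{J-1}\rk(x;\sI_j,\sI_{j+1}).
\]
We have shown that
\begin{equation}\label{eq:small}
\E\,e(A_i)=o(n)\quad(i=0,1,2),\qquad\E\,\rk(P(\bA);\sC,\sI_m)=o(n).
\end{equation}
Since $A_1$ fills $\sC$, Lemma~\ref{lem:slice} gives the remaining hypotheses of Lemma~\ref{lem:rigid}. Take $\cB,\pi,\sN,\sM$ from that lemma. Write $\cB=\prod_p\F_{2^{s_p}}$, and let a subscript $p$ denote a component. Below, all $o(n)$ terms are uniform over the elements of $\cR$ involved.

\textbf{Step 3: A label in $\cB$ for each vector.} For $x\in\cR$ and $\beta\in\cB$, let $\sigma(x,\beta)$ be the rank on $\sM$ of the linear map
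\[
\Lambda_{x,\beta}(y)=\pi(xy)+\beta\pi(y).
\]
We claim that
\begin{equation}\label{eq:label}
\min_\beta\sigma(x,\beta)\le3e(x)+o(n).
\end{equation}
Let $\sN_x=\{a\in\sN:xa\in\sM\}$. Its codimension in $\sN$ is at most $e(x)+o(n)$. By \eqref{eq:mult}, all $a,a'\in\sN_x$ satisfy
\[
\pi(a)\pi(xa')=\pi(xaa')=\pi(a')\pi(xa).
\]
If some $a\in\sN_x$ has $\pi_p(a)\ne0$, set $\beta_p=\pi_p(xa)/\pi_p(a)$. Then the $p$th component of $\Lambda_{x,\beta}$ vanishes on $\sN_x$. For the other $p$, set $\beta_p=0$. These other factors have total dimension at most $\dim\cB-\dim\pi(\sN_x)\le e(x)+o(n)$. So $\Lambda_{x,\beta}$ has rank at most $2e(x)+o(n)$ on $\sN$.

By \eqref{eq:dims}, its rank on $\sI_m$ is at most $\rk(x;\sI_m,\sI_{m+1})+o(n)\le e(x)+o(n)$. Since $\sM\lesssim\sN+\sI_m$, this proves \eqref{eq:label}.

By \eqref{eq:mult}, we have $\sigma(x+a,\beta+\pi(a))=\sigma(x,\beta)$ for $a\in\sN$. We can therefore choose minimizers $\beta(x)$ in \eqref{eq:label} such that
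\begin{equation}\label{eq:equivariant}
\beta(x+a)=\beta(x)+\pi(a)\qquad\text{for all }x\in\cR,\ a\in\sN .
\end{equation}

\textbf{Step 4: The labels nearly satisfy the equation.} Let $x_1,\dots,x_s\in\cR$ with $s\le m-1$. For $a\in\sC$, put $y_l=x_1\cdots x_{l-1}a$. Telescoping gives
\[
\pi(x_1\cdots x_sa)+\beta(x_1)\cdots\beta(x_s)\pi(a)=\sum_{l=1}^s\beta(x_{l+1})\cdots\beta(x_s)\,\Lambda_{x_l,\beta(x_l)}(y_l).
\]
We have $\rk(x;\sC_j,\sC_{j+1})\le e(x)+o(n)$ for $0\le j<J$, and $\sC_{l-1}\lesssim\sM$. By \eqref{eq:compose}, $y_l\in\sM$ for all $a$ in a subspace of $\sC$ of codimension at most $\sum_{i<l}e(x_i)+o(n)$. By \eqref{eq:label}, the displayed expression, as a linear function of $a\in\sC$, has rank at most $(s+2)\sum_ie(x_i)+o(n)$.

Let $\zeta=P(\beta(A_0),\beta(A_1),\beta(A_2))\in\cB$. Summing over the monomials of $P$ and using \eqref{eq:small}, we see that $a\mapsto\pi(P(\bA)a)+\zeta\pi(a)$ has expected rank $o(n)$ on $\sC$. So does $a\mapsto\pi(P(\bA)a)$, by \eqref{eq:small} and because $\dim\pi(\sI_m)=o(n)$. Since $\pi(\sC)$ is large in $\cB$, we conclude that
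\begin{equation}\label{eq:zeta}
\sum_ps_p\Pr(\zeta_p\ne0)=\E\dim(\zeta\cB)=o(n).
\end{equation}

\textbf{Step 5: The contradiction.} For $i=1,2$, the vector $A_i$ fills $\sC$, and hence fills $\sN$. By \eqref{eq:equivariant} and \eqref{eq:dims},
\[
H(\beta(A_i))\ge H(A_i\mid A_i\bmod\sN)-\dim(\sN\cap\ker\pi)=k-o(n).
\]
Subadditivity of entropy gives $\sum_p\big(s_p-H(\beta_p(A_i))\big)=o(n)$, and every term is nonnegative. Call $p$ good if $H(\beta_p(A_i))\ge(1-\delta_0)s_p$ for $i=1,2$. The good factors have total dimension $k-o(n)$.

The labels $\beta_p(A_1)$ and $\beta_p(A_2)$ are independent. By Lemma~\ref{lem:trace}(b), for each good $p$, with probability at least $c_0$,
\[
\Tr\big(\beta_p(A_1)^t\beta_p(A_2)\big)=1\qquad\text{for }t=1,\dots,T .
\]
Every element of the form $x^2+x$ has trace zero. On this event, no factor in \eqref{eq:P} vanishes, whatever $A_0$ is, so $\zeta_p\ne0$. The left side of \eqref{eq:zeta} is therefore at least $c_0k-o(n)$. Since $k=\rho n$, this is a contradiction.\hfill$\square$

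\subsection{Proof of Lemma~\ref{lem:rigid}}\label{sec:proofrigid}
Put $\sC_0=\sC$ and $\sC_j=\sC+\sI_j$. By (a) and (b), we have $\sC_0\rightsquigarrow\sC_1$ and $\sC_1\rightsquigarrow\sC_2$. Choose one large subspace $\sN$ of $\sC$ that works for these relations and for those in (a). We will apply Lemma~\ref{lem:interp} a bounded number of times, always with $\sA$ equal to the current $\sN$ and with $\dim(\sE_1/\sE_0)=o(n)$. Each application replaces $\sN$ by a large subspace, and the earlier inclusions remain true.

\textbf{Step 1: Exact chains.} Let $\sF_0,\dots,\sF_s$ be either $\sC_0,\sC_1,\sC_2$ or $\sI_1,\dots,\sI_J$. Then $\sF_j\lesssim\sF_{j+1}$, and there are $\sF_j'\approx\sF_j$ with $\sN\sF_j'\lesssim\sF_{j+1}$ for $j<s$. For the first chain, we may assume that $\sF_0'$ contains the unit $1\in\cR$, because $\sN\cdot1\subseteq\sC$. We construct $\hat\sF_j\approx\sF_j$ with
\begin{equation}\label{eq:chain}
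\hat\sF_j+\sN\hat\sF_j\subseteq\hat\sF_{j+1}.
\end{equation}
Start with $\hat\sF_0=\sF_0'$. Suppose that $\hat\sF_j$ has been defined and satisfies $\sN\hat\sF_j\lesssim\sF_{j+1}$. If $j+1=s$, put $\hat\sF_s=\sF_s+\hat\sF_j+\sN\hat\sF_j$. Otherwise, apply Lemma~\ref{lem:interp} with
\[
\sV=\hat\sF_j,\qquad\sE_0=\sF_{j+1}',\qquad\sE_1=\sE_0+\sN\hat\sF_j,\qquad\sT=\sN\sE_0,
\]
and put $\hat\sF_{j+1}=\sE+\hat\sF_j$. Then \eqref{eq:chain} holds, $\hat\sF_{j+1}\approx\sF_{j+1}$, and $\sN\hat\sF_{j+1}\subseteq\sT+\sE\lesssim\sF_{j+2}$. So the induction continues. We obtain chains $1\in\hat\sC_0\subseteq\hat\sC_1\subseteq\hat\sC_2$ and $\hat\sI_1\subseteq\dots\subseteq\hat\sI_J$ that satisfy \eqref{eq:chain}.

\textbf{Step 2: An invariant subspace.} Apply Lemma~\ref{lem:interp} with
\[
\sV=\hat\sC_1,\qquad\sE_0=\hat\sC_0+\hat\sI_2,\qquad\sE_1=\hat\sC_2+\hat\sI_2,\qquad\sT=\hat\sC_1+\hat\sI_3 .
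\]
Both $\sE_0$ and $\sE_1$ are $\approx\sC+\sI_2$. The subspace $\sW=\hat\sC_1+\sE$ satisfies
\begin{equation}\label{eq:W}
1\in\sW,\qquad\sW\approx\sC+\sI_2,\qquad\sN\sW\subseteq\sW+\hat\sI_3 .
\end{equation}
Let $\sM_0=\sW+\hat\sI_m$. Since $m\ge3$, we have $\sN\sW\subseteq\sM_0$. Also, $\sN\sM_0\subseteq\sW+\hat\sI_{m+1}$.

\textbf{Step 3: An invariant kernel.} Apply Lemma~\ref{lem:interp} with
\[
\sV=\sM_0\cap\hat\sI_{m+2},\qquad\sE_0=\hat\sI_{m+1},\qquad\sE_1=(\sW+\hat\sI_{m+1})\cap\hat\sI_{m+3},\qquad\sT=\hat\sI_{m+2}.
\]
The required inclusions follow from \eqref{eq:chain} and Step 2. To see that $\sE_1\approx\sE_0$, note that $\sE_1=\sE_0+(\sW\cap\hat\sI_{m+3})$ and that, by (a) and (c),
\[
\sW\cap\hat\sI_{m+3}\lesssim\big(\sC+(\sI_2\cap\sI_J)\big)\cap\sI_J=(\sC\cap\sI_J)+(\sI_2\cap\sI_J)\lesssim\sE_0 .
\]
The lemma gives $\sN\sN\sV\subseteq\hat\sI_{m+2}$. From now on, $\sN$ is fixed. Define
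\[
\sI=\{y\in\hat\sI_{m+2}:\sN y\subseteq\hat\sI_{m+2}\}.
\]
Then $\hat\sI_{m+1}\subseteq\sI\subseteq\hat\sI_{m+2}$. If $y\in\sM_0\cap\sI$, then $y\in\sV$, so both $\sN y$ and $\sN\sN y$ lie in $\hat\sI_{m+2}$. Hence
\begin{equation}\label{eq:I}
\sN(\sM_0\cap\sI)\subseteq\sI .
\end{equation}

\textbf{Step 4: The ring.} Let a bar denote reduction modulo $\sI$. Then $\overline{\sM_0}=\overline\sW$, and $\dim\overline\sW\le k+o(n)$ by \eqref{eq:W}. For $a\in\sN$, define
\[
\Gamma_a:\overline\sW\to\overline\sW,\qquad\Gamma_a\bar y=\overline{ay}\quad(y\in\sM_0).
\]
This is well defined by \eqref{eq:I} and Step 2. For $w\in\sW$ and $a,a'\in\sN$, we have $a'w\in\sM_0$, so $\Gamma_a\Gamma_{a'}\bar w=\overline{aa'w}$. The operators $\Gamma_a$ therefore commute. Let $\mathcal A$ be the unital algebra that they generate, and let $\cB_0=\mathcal A\bar1\subseteq\overline\sW$. As a quotient of $\mathcal A$ by an ideal, $\cB_0$ is a commutative ring. It contains $\bar a=\Gamma_a\bar1$ for each $a\in\sN$, and multiplication by $\bar a$ is $\Gamma_a$.

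Since $\sI\lesssim\sI_J$, hypothesis (c) gives $\dim\overline\sN=k-o(n)$. So $\cB_0$ is large in $\overline\sW$, and
\[
\sM=\{y\in\sM_0:\bar y\in\cB_0\}
\]
is large in $\sM_0$. Thus $\sM\approx\sC+\sI_m$. It contains $\sN$, because $\sN=\sN\cdot1\subseteq\sM_0$. Let $\pi_0:\cR\to\cB_0$ be reduction modulo $\sI$, followed by any linear projection of $\cR/\sI$ onto $\cB_0$. Then $\pi_0(ay)=\pi_0(a)\pi_0(y)$ for $a\in\sN$ and $y\in\sM$, and $\pi_0$ vanishes on $\hat\sI_{m+1}$.

For $a\in\sN$, the square of $\bar a$ in $\cB_0$ is $\overline{a^2}$. By the second part of (c), these squares form a subspace of dimension $k-o(n)$. So the squaring map on $\cB_0$ has a kernel of dimension $o(n)$. By Lemma~\ref{lem:nil}, the nilradical of $\cB_0$ has dimension $o(n)$. Let $\cB$ be the quotient of $\cB_0$ by its nilradical. It is a finite reduced commutative ring, and hence a product of finite fields. Composing $\pi_0$ with the quotient map gives $\pi$, which satisfies \eqref{eq:mult} and \eqref{eq:dims}.\hfill$\square$

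\subsection{Proof of Lemma~\ref{lem:code}}\label{sec:proofcode}
\textbf{Algebraic codes.} We use two results of Elkies et al.\ \cite{Elkies}. Let $N_q(g)$ be the maximum number of rational points on a curve of genus $g$ over $\F_q$. By \cite[Thm.~1.2]{Elkies}, if $q$ is an even square, then
\[
\liminf_{g\to\infty}\frac{N_q(g)}g\ge\frac{\sqrt q-1}{2+\log2/\log q}\ge\frac{\sqrt q-1}3 .
\]
By \cite[Lem.~2.1(i)]{Elkies}, every curve of genus $g$ has more than $(q^d-(6g+3)q^{d/2})/d$ places of degree $d$.

Let $g=\lfloor n/(3J+4)\rfloor$. By the choice of $q$, for all large $n$ there is a curve of genus $g$ with $n+1$ rational points and a place $\mathfrak p$ of degree $g$. Let $\mathfrak d$ be $3g$ times one of the rational points, and let $L(\cdot)$ denote a Riemann--Roch space. Evaluation at the other $n$ points respects products. It is injective on $L((J+1)\mathfrak d)$, because $3g(J+1)<n$. We identify that space with its image in $\cR$.

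The residue field at $\mathfrak p$ is $\F_{2^s}$, where $s=rg=\rho n-O(1)$. By the Riemann--Roch theorem, the residue map $L(\mathfrak d)\to\F_{2^s}$ is onto. Choose a subspace $\sC\subseteq L(\mathfrak d)$ on which it is bijective, and let $\sI_j=L((j+1)\mathfrak d-\mathfrak p)$. Then
\begin{gather*}
\dim\sC=s,\qquad\dim\sI_j=d_js+r,\qquad\sC\sC\subseteq L(2\mathfrak d)=\sC\oplus\sI_1,\\
\sI_j+\sC\sI_j\subseteq\sI_{j+1},\qquad\sC\cap\sI_J=\sC^{[2]}\cap\sI_J=0 .
\end{gather*}

The users send $A_1,A_2,S,S'\in\sC$ and $V_j,V_j'\in\sI_j$. Let $a_1,a_2$ be the residues of $A_1,A_2$. Call the messages \emph{good} if $\Tr(a_1^ta_2)=0$ for some $t\le T$. In that case, user $0$ sends an $A_0\in\sC$ whose residue solves $a_0^2+a_0=a_1^ta_2$ for the least such $t$. Otherwise, it sends $A_0=0$. The choice depends only on $A_1$ and $A_2$.

For good messages, $P(\bA)S$ lies in $L(m\mathfrak d)$ and vanishes at $\mathfrak p$, so it lies in $\sI_m$. Consequently, each test expression $f$ of level $\lambda$, other than T3, lies in a fixed subspace $\sF_f$ of dimension $\lambda\rho n+O(1)$. This subspace is $\sC$, $\sC+\sI_1$ or one of the $\sI_j$. For T3, put $\sF_f=0$. The test user sends $D$ in a complement of $\sF_f$ in $\cR$.

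\textbf{Error correction.} Put $\psi=h_2(4\nu)+4\nu r$. Take $\nu\le1/8$ so small that $\psi\le\min\{\rho/8,\tau/(2\ell+2)\}$. We claim that if $\sD\cap\sF=0$, then $\sD$ has a subspace $\sD'$ of codimension at most $\psi n$ such that any $x\in\sD'$ can be recovered from $x+y$ after $2\nu n$ symbol errors, for arbitrary unknown $y\in\sF$.

To prove this, let $\Omega$ be the set of elements of $\sD$ within Hamming distance $4\nu n$ of $\sF$. Each error pattern accounts for at most one such element, so $|\Omega|\le2^{\psi n}$. Let $\sD'$ be a maximal subspace of $\sD$ with $\sD'\cap\Omega=\{0\}$. Maximality gives $\sD=\sD'+\Omega$, and the claim follows.

We take the codebooks to be such subspaces $\sD'$, with the following pairs $(\sD,\sF)$:
\begin{itemize}
\item $(\sC,0)$ for $A_1$ and $A_2$, and $(\cR,0)$ for each pad;
\item $(\sI_j,0)$ for $V_j$ and $V_j'$;
\item $(\sC,\sI_J)$ for $S'$, and $(\sC^{[2]},\sI_J)$ for $S^2$, which determines $S$;
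\item a complement of $\sF_f$, together with $\sF_f$, for each test user.
\end{itemize}
Each user loses at most $(\ell+1)\psi n+O(1)\le\tau n$ bits from its target.

For good messages, every receiver decodes in the presence of $2\nu n$ corrupted slots. A receiver of type T4--T6 first converts its output to \eqref{eq:equiv}, one slot at a time. The receiver of type T3 first decodes $A_1$ and $A_2$, and then computes and subtracts $A_0$.

Finally, $a_1$ and $a_2$ are independent and uniform on subspaces of $\F_{2^s}$ of dimension at least $s-\psi n\ge3s/4$. By Lemma~\ref{lem:trace}(a) with $\omega=0$, the messages are good with probability at least $1-2^{-T}-\sqrt T\,2^{-s/4}$.\hfill$\square$

\end{document}
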